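\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{array}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremMain}{Main Theorem}
\newtheorem*{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\LEO}{\operatorname{LEO}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\overline{B}}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}

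\begin{document}

\title{Typical exactness on Peano curves and polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the one-dimensional Peano continua and the polyhedra on
which a typical chain transitive map is topologically exact. For a
one-dimensional Peano continuum this happens if and only if any two
points of a connected open set can be joined within that set by an arc
in which free arcs are dense. For dendrites the condition means
complete regularity. Exact maps form a meager set if and only if there
is no free arc. For a polyhedron, exactness is typical if and only if
all maximal simplices have the same dimension. On the Menger curve, the
Wa\.zewski dendrite and the Hilbert cube a typical chain transitive map
is mixing but not exact.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $(X,d)$ be a compact metric space and let $C(X)$ be the space of
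its continuous self-maps with the uniform metric. A map $f\in C(X)$ is
\emph{mixing} if, whenever $U,V$ are nonempty and open, $f^n(U)$ meets
$V$ for all large $n$. It is \emph{exact} if each nonempty open set is
mapped onto $X$ by some iterate of $f$. A \emph{$\delta$-chain} of
length $\ell\ge1$ from $x$ to $y$ is a sequence
$x=x_0,x_1,\dots,x_\ell=y$ with $d(f(x_j),x_{j+1})<\delta$ for
$j<\ell$. If there is such a chain for all $x,y$, then $f$ is
\emph{$\delta$-chain transitive}, and if this holds for all $\delta>0$,
then $f$ is \emph{chain transitive}. We write $\LEO(X)$ and $\CT(X)$
for the sets of exact and of chain transitive maps. The set $\CT(X)$
contains all mixing maps and is closed in $C(X)$. It is therefore a
natural complete space in which to compare the strong forms of
transitivity. A property is \emph{typical} if it holds on a residual
subset of $\CT(X)$.

The existence of exact maps on \emph{Peano continua}, that is, on
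connected and locally connected compact metric spaces, is well
understood. Following work of Agronsky and Ceder \cite{AC} and of
\v Spitalsk\'y \cite{Sp}, Karasov\'a and Vejnar \cite{KV} found an
exact map with dense periodic points on every non-degenerate Peano
continuum. If $X$ is one-dimensional or is an absolute neighborhood
retract, they also showed that exact maps are dense in $\CT(X)$ and
that mixing is typical. This leaves the problem of deciding on which of
these spaces exactness itself is typical.

For the interval a positive answer is due to Bobok, \v Cin\v c, Oprocha
and Troubetzkoy \cite{BCOT}. The most general result so far is that of
Karasov\'a, Kowalewski and Oprocha \cite{KKO}, who proved that
exactness is typical on what they call almost manifolds. Their class
contains compact connected manifolds and finite graphs and is closed
under finite products. A dendrite belongs to it precisely when its set
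of end points is closed. We know of no earlier example of a Peano
continuum on which exact maps are dense in $\CT(X)$ but not typical.

In this paper we solve the problem for all \emph{Peano curves}
(one-dimensional Peano continua) and for all polyhedra. For a Peano
curve $X$ let $R(X)$ be the set of points having an open neighborhood
homeomorphic to $\RR$. Thus $R(X)$ is nonempty if and only if $X$
contains a \emph{free arc}, an arc which becomes open in $X$ once its
end points are removed. We call an arc $A\subseteq X$ \emph{almost
free} if $A\cap R(X)$ is dense in $A$. We call the curve $X$
\emph{almost free} if any two distinct points of any connected open set
$O\subseteq X$ are the end points of an almost free arc contained in
$O$. A polyhedron is \emph{pure} if all maximal simplices of a
triangulation have the same dimension.

\newcommand{\theoremMainText}{%
\leavevmode
\begin{enumerate}
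\item[(a)] Let $X$ be a Peano curve. Then $\LEO(X)$ is residual in
 $\CT(X)$ if and only if $X$ is almost free, and it is meager in
 $\CT(X)$ if and only if $X$ contains no free arc.
\item[(b)] Let $X$ be a compact connected polyhedron of positive
 dimension. Then $\LEO(X)$ is residual in $\CT(X)$ if and only if $X$
 is pure.
\item[(c)] If $X$ is a compact connected Hilbert cube manifold, then
 $\LEO(X)$ is meager in $\CT(X)$.
\end{enumerate}}

\begin{theoremMain}
\theoremMainText
\end{theoremMain}

A continuum is \emph{completely regular} if each of its non-degenerate
subcontinua has nonempty interior. Part (a) implies that exactness is
typical on every such continuum, and that a dendrite has typical
exactness only if it is completely regular (Corollary~\ref{C:dendrites}).
On a curve which has a free arc but is not almost free there is no
zero--one law: exact maps are residual in one nonempty open subset of
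$\CT(X)$ and meager in another. The simplest example is a segment with
a null sequence of disjoint teeth attached at a dense set of points.
Table~\ref{tab:examples} lists some further cases. In its last two rows
a typical map is mixing and not exact.

\begin{table}[ht]
\begin{tabular}{|l|c|}
\hline
The space $X$ & $\LEO(X)$ in $\CT(X)$\\
\hline\hline
graph, manifold, dendrite with closed set of end points & residual \cite{KKO}\\
\hline
any completely regular continuum & residual\\
\hline
any pure polyhedron & residual\\
\hline
non-pure polyhedron & not residual\\
\hline
segment with a dense null sequence of teeth & not residual, not meager\\
\hline
Wa\.zewski dendrite, Sierpi\'nski carpet, Menger curve & meager\\
\hline
Hilbert cube & meager\\
\hline
\end{tabular}
\medskip
\caption{The category of the set of exact maps}
\label{tab:examples}
\end{table}

Our main tool is a closing lemma which produces a chain transitive map
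while controlling the paths along which a given map is moved. It lets
us keep a map almost unchanged on a closed set, and it also lets us
restrict where the preimages of a small ball may lie. The second
possibility is responsible for the negative results.

Several ingredients are taken from earlier work. Making a map locally
constant before perturbing it is the method of \cite{KV}. The use of
cells which cover one another in a way that survives perturbation is
the method of \cite{KKO}, and Lemma~\ref{L:covering} is a variant of
their argument. Maps defined on each piece by a real function followed
by a path are used in \cite{Sp}. Our positive results differ from those
of \cite{KKO} in the treatment of the singular set. We assume nothing
about its local structure and show instead that a typical map has no
orbit inside it.

The theorem does not cover all the spaces considered in \cite{KV}.

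\begin{question}
On which finite-dimensional compact connected absolute neighborhood
retracts is exactness typical?
\end{question}

Section~\ref{S:preliminaries} collects notation and known facts.
Section~\ref{S:closing} contains the closing lemma, together with a
criterion for typical exactness and a criterion for its failure. Main
Theorem is proved in Section~\ref{S:proof}.

\section{Preliminaries}\label{S:preliminaries}

From now on $X$ is a non-degenerate Peano continuum. The topology of
$C(X)$ and the sets $\CT(X)$, $\LEO(X)$ do not depend on the choice of
a compatible metric. By \cite[Theorem~8]{Bing} we may therefore assume
that $d$ is convex, so that any two points are joined by a
\emph{geodesic}, an isometric copy of a compact interval. Open and
closed balls are denoted by $B(x,r)$ and $\cB(x,r)$; they are path
connected. A set $Y$ is \emph{$\sigma$-dense} if the balls
$B(y,\sigma)$, $y\in Y$, cover $X$. We use the same letter for a path
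and for its image. For $f,g\in C(X)$ and $N\subseteq X$ we put
$d_N(f,g)=\sup_{x\in N}d(f(x),g(x))$ and $d(f,g)=d_X(f,g)$. The
\emph{orbit} of $x$ is $\{f^n(x):n\ge0\}$.

Standard facts on continua, such as the boundary bumping and cut wire
theorems and the arcwise connectedness of connected open subsets of
$X$, can be found in \cite[Chapters~V and~VIII]{Nad}.

\subsection{Chains}\label{SS:chains}

Chain transitive maps are surjective. Since $X$ is connected, every
$f\in\CT(X)$ is \emph{chain mixing}: for each $\delta>0$, any two
points are joined by $\delta$-chains of all sufficiently large lengths
\cite[Corollary~14]{RW}. We call $\sigma\in(0,\delta]$ a
\emph{$\delta$-scale} for $f$ if $d(x,y)\le\sigma$ implies
$d(f(x),f(y))<\delta$.

\begin{lemma}\label{L:chains}
Let $f\in\CT(X)$, let $\sigma$ be a $\delta$-scale for $f$ and let $Y$
be $\sigma$-dense. For all $x,y\in X$ and all sufficiently large $\ell$
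there is a $3\delta$-chain of length $\ell$ from $x$ to $y$ whose
intermediate points belong to $Y$.
\end{lemma}

\begin{proof}
Take a $\delta$-chain and move each intermediate point into $Y$ by less
than~$\sigma$.
\end{proof}

\begin{theorem}[{\cite[Theorems~10 and~15]{KV}}]\label{T:mixing}
If $X$ is one-dimensional or is an absolute neighborhood retract, then
the mixing maps are residual in $\CT(X)$.
\end{theorem}

\subsection{Flexible continua}\label{SS:flexible}

We say that $X$ is \emph{flexible} if for every $f\in C(X)$, every
$x\in X$, every neighborhood $W$ of $x$ and every $\eps>0$ there is
$g\in C(X)$ such that $d(f,g)<\eps$, $g=f$ outside $W$, and $g$ has the
constant value $f(x)$ near $x$. The next lemma is a local form of
\cite[Theorem~10]{KV}. It applies to all the spaces in Main Theorem.

\begin{lemma}\label{L:flexible}
If $X$ is one-dimensional or locally contractible, then it is flexible.
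\end{lemma}

\begin{proof}
Put $V=B(f(x),\eps/2)$ and choose $s>0$ such that $D=\cB(x,2s)$ is
contained in $W\cap f^{-1}(V)$. It suffices to find a continuous map
$D\to V$ which equals $f(x)$ on $\cB(x,s)$ and agrees with $f$ at the
points at distance $2s$ from $x$. The set $V$ is path connected and
locally path connected. If $\dim X=1$, the required map thus exists by
Kuratowski's extension theorem \cite[\S53.IV]{Kur}, which says that a
map into such a space extends from a closed subset of a
one-dimensional compact metric space to the whole space.

If $X$ is locally contractible and $s$ is small, there is a homotopy
$H:D\times[0,1]\to V$ from $f|_D$ to the constant $f(x)$. We then take
$z\mapsto H(z,\min\{1,2-d(z,x)/s\})$.
\end{proof}

\subsection{Peano curves}\label{SS:curves}

In this subsection $X$ is a Peano curve, $R=R(X)$ and $S=X\setminus R$.
There are arbitrarily fine covers of $X$ by nonempty open sets
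$O_1,\dots,O_s$ no three of which have a common point. Let $(u_i)$ be a
partition of unity with $u_i=0$ outside $O_i$. Given distinct points
$y_1,\dots,y_s$ and, for $i<j$ with $O_i\cap O_j\neq\emptyset$, arcs
$\alpha_{ij}:[0,1]\to X$ from $y_i$ to $y_j$, put
\begin{equation}\label{EQ:nerve}
 g(x)=\begin{cases}
  y_i &\text{if } u_i(x)=1,\\
  \alpha_{ij}(u_j(x)) &\text{if } i<j \text{ and } u_i(x)u_j(x)>0.
 \end{cases}
\end{equation}
The map $g$ is continuous, since it factors through the nerve of the
cover. Let $f\in C(X)$, and suppose that $\diam f(O_i)<\eps$ and
$\dist(y_i,f(O_i))<\eps$ for all $i$. Then $y_j\in B(y_i,4\eps)$
whenever $O_i$ meets $O_j$, and
\begin{equation}\label{EQ:nerveEstimate}
 d(f,g)<6\eps\qquad\text{provided that }
 \alpha_{ij}\subseteq B(y_i,4\eps)\text{ for all } i,j.
\end{equation}

\begin{lemma}\label{L:arcs}
No point of a non-degenerate subcontinuum of $S$ is an interior point
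of a finite union of arcs in $X$.
\end{lemma}

\begin{proof}
Otherwise boundary bumping gives a non-degenerate continuum
$C\subseteq S$ in the interior of a union of arcs $A_1\cup\dots\cup A_k$.
For $i=1,\dots,k$ in turn, if $C\not\subseteq A_i$, replace $C$ by a
non-degenerate subcontinuum of $C\setminus A_i$. At the end each $A_i$
either contains $C$ or misses it. So $C$ is an arc, and $C$ without its
end points is open in $A_1\cup\dots\cup A_k$, hence in $X$. This
contradicts $C\subseteq S$.
\end{proof}

\begin{lemma}\label{L:bottleneck}
If $X$ is not almost free, there are a connected open set $O$, nonempty
open sets $V_0,V_1\subseteq O$ and $\eta>0$ such that every continuum
in $O$ which meets both $V_0$ and $V_1$ contains a subcontinuum of $S$
of diameter at least $\eta$.
\end{lemma}

\begin{proof}
Suppose that there are no such $O,V_0,V_1,\eta$. For a compact set $M$
let $w(M)$ be the supremum of the diameters of the subcontinua of
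$M\cap S$, with $w(M)=0$ if there are none. A Hausdorff limit of
continua is a continuum. So if $w(M)<c$, then $w(M')<c$ for all
sufficiently small compact neighborhoods $M'$ of $M$.

Let $O$ be connected and open and let $a,b\in O$ be distinct. Take
$0<\eta<d(a,b)/4$ such that $\cB(a,\eta)\cup\cB(b,\eta)\subseteq O$. By
assumption there is a continuum $C\subseteq O$ which meets $B(a,\eta)$
and $B(b,\eta)$ and contains no subcontinuum of $S$ of diameter at
least $\eta$. We claim that the continuum
$C'=C\cup\cB(a,\eta)\cup\cB(b,\eta)$ has $w(C')\le4\eta$. Indeed, a
continuum $E\subseteq C'\cap S$ of diameter greater than $4\eta$ has a
point $e$ outside the disjoint balls $\cB(a,2\eta)$ and $\cB(b,2\eta)$.
By boundary bumping, the component of $e$ in $E\cap\cB(e,\eta)$ has
diameter at least $\eta$. It lies in $C$, which is impossible.

Hence $a,b$ belong to a connected open set $O'$ with
$\overline{O'}\subseteq O$ and $w(\overline{O'})<5\eta$. Repeat this
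with $\eta\to0$ and intersect the closures. We get a continuum
$M\subseteq O$ containing $a,b$ with $w(M)=0$. Every non-degenerate
subcontinuum of $M$ meets $R$, so it contains an open interval of $R$.
A continuum which is not locally connected contains a nowhere dense
non-degenerate subcontinuum \cite[Theorem~5.12]{Nad}. Thus $M$ is
locally connected and contains an arc from $a$ to $b$. This arc is
almost free, and so $X$ is almost free.
\end{proof}

\subsection{Polyhedra}\label{SS:polyhedra}

If $L$ is a triangulation of $X$, then $L^j$ denotes the union of its
simplices of dimension at most $j$, and $L^{-1}=\emptyset$. Simplices
are closed unless stated otherwise. Suppose that all simplices of $L$
have diameter less than $\sigma$. By the simplicial approximation
theorem, for each $f\in C(X)$ there is $f_L\in C(X)$, simplicial from a
subdivision of $L$ to $L$, such that
\begin{equation}\label{EQ:simplicial}
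 d(f,f_L)<\sigma\qquad\text{and}\qquad f_L(L^j)\subseteq L^j
 \quad\text{for all } j.
\end{equation}

\section{A closing lemma and two criteria}\label{S:closing}

Throughout this section $X$ is flexible.

\subsection{Closing chains along prescribed paths}\label{SS:closing}

\begin{lemma}\label{L:closing}
Let $g\in C(X)$, let $x_0,x_1,\dots,x_\ell=x_0$ be points forming a
$\beta$-dense set, and for $j<\ell$ let $\alpha_j$ be a path from
$g(x_j)$ to $x_{j+1}$ of diameter less than $D$. For every sufficiently
small $\eta>0$ there is a $2\beta$-chain transitive map $h$ such that
$d(g,h)<D$ and each $x\in X$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $d(h(x),g(x))<\eta$;
\item[(ii)] $d(x,x_j)<\eta$ and $\dist(h(x),\alpha_j)<\eta$ for some $j<\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta<\beta$. Choose pairwise distinct points
$x_0',\dots,x_{\ell-1}'$ with $d(x_j',x_j)<\eta$ and
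$d(g(x_j'),g(x_j))<\eta$. By flexibility there are $g_1\in C(X)$ and
$s>0$ such that $d(g,g_1)<\eta$, the balls
$\cB(x_j',s)\subseteq B(x_j,\eta)$ are pairwise disjoint, and $g_1$ has
the constant value $g(x_j')$ on $\cB(x_j',s)$. Let
$\omega_j:[0,1]\to X$ run backwards along $\alpha_j$ from $x_{j+1}$ to
$g(x_j)$ and then along a geodesic to $g(x_j')$. Put
$$
 h(x)=\omega_j\big(d(x,x_j')/s\big)\qquad\text{for } x\in\cB(x_j',s),
$$
and $h=g_1$ outside these balls. Then $h$ is continuous and each point
satisfies (i) or (ii). Since $g$ is uniformly continuous, this gives
$d(g,h)<D$ for small $\eta$.

We have $h(x_j')=x_{j+1}$, so $x_0',\dots,x_{\ell-1}',x_0'$ is an
$\eta$-chain for $h$. Given $x,y\in X$, choose $i,j$ with
$d(h(x),x_i')<2\beta$ and $d(x_{j+1},y)<\beta$. Going around the cycle
from $x_i'$ to $x_j'$ we obtain a $2\beta$-chain
$x,x_i',\dots,x_j',y$.
\end{proof}

\begin{lemma}\label{L:nearCT}
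If $g$ is $\delta$-chain transitive, then $d(g,h)\le2\delta$ for some
$h\in\CT(X)$.
\end{lemma}

\begin{proof}
Take a closed $\delta$-chain through a finite $\delta/4$-dense set and
apply Lemma~\ref{L:closing} with geodesics as the paths. This gives a
$\delta/2$-chain transitive map within $\delta$ of $g$. By induction we
get $2^{-k}\delta$-chain transitive maps $g_k$ with $g_0=g$ and
$d(g_k,g_{k+1})<2^{-k}\delta$. Their limit is
$3\cdot2^{-k}\delta$-chain transitive for every $k$.
\end{proof}

\begin{definition}
A \emph{link} for $g\in C(X)$ is a triple $(x,\alpha,W)$, where
$x\in X$, $\alpha$ is a path starting at $g(x)$, and $W$ is a
neighborhood of $x$. It \emph{leads} from $x$ to the terminal point of
$\alpha$. A family of links is \emph{transitive} if there is a dense
set $E\subseteq X$ such that for all $x,y\in E$ some nonempty finite
sequence of links from the family leads from $x$ to $y$.
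\end{definition}

\begin{proposition}[Closing lemma]\label{P:closing}
Let a transitive family of links for $g$ be given, with all paths of
diameter less than $D$, and let $\theta>0$. Then there is $h\in\CT(X)$
such that $d(g,h)<D+\theta$ and each $z\in X$ satisfies one of the
following:
\begin{enumerate}
\item[(i)] $d(h(z),g(z))<\theta$;
\item[(ii)] $z\in W$ and $\dist(h(z),\alpha)<\theta$ for some link
 $(x,\alpha,W)$ of the family.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\beta=\theta/5$. There is a cyclic sequence of links
$(x_j,\alpha_j,W_j)$ passing through a finite $\beta$-dense subset of
$E$. Apply Lemma~\ref{L:closing} with $\eta<\beta$ so small that
$B(x_j,\eta)\subseteq W_j$ for all $j$. By Lemma~\ref{L:nearCT} the
resulting map is within $4\beta$ of a chain transitive map $h$.
\end{proof}

We say that $g$ \emph{escapes from} a closed set $N$ if the points whose
$g$-orbit is not contained in $N$ are dense in $X$. This is automatic
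when $N$ is nowhere dense.

\begin{corollary}\label{C:frozen}
Let $g\in C(X)$ escape from a closed set $N$ and let $\theta>0$.
\begin{enumerate}
\item[(a)] There is $h\in\CT(X)$ with $d_N(g,h)<\theta$.
\item[(b)] If $f\in\CT(X)$, $\sigma$ is a $\delta$-scale for $f$ and
 $X\setminus N$ is $\sigma$-dense, then $h$ can be chosen so that also
 $d(f,h)<2d(f,g)+4\delta$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a) take any $D>\diam X$. In (b) take $D=d(f,g)+3\delta$ and assume
that $\theta\le\delta$. For $x\in N$ we use the link with the constant
path at $g(x)$ and with $W=g^{-1}(B(g(x),\theta/3))$. For $x\notin N$
we use all links $(x,\alpha,X\setminus N)$ in which $\alpha$ is a
geodesic of length less than $D$.

Let $E$ be the set of points whose orbit is not contained in $N$. Links
of the first kind lead from any point of $E\cap N$ to $X\setminus N$.
Links of the second kind lead from any point of $X\setminus N$ to any
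point of $X$; this is trivial in (a) and follows from
Lemma~\ref{L:chains} in (b). So the family is transitive. Now apply
Proposition~\ref{P:closing} with $\theta/3$ in place of $\theta$.
\end{proof}

\subsection{A criterion for typical exactness}\label{SS:positive}

In this subsection we assume that $X$ has a dense open subset $R$
homeomorphic to an open subset of $\RR^m$, $m\ge1$. We identify $R$
with that subset, which need not be connected, and put
$S=X\setminus R$. For a closed Euclidean ball $A$ we write $2A$ for the
concentric ball of twice the radius.

We need a standard consequence of Brouwer's theorem. Let $A$ and $2B$
be closed Euclidean balls in $R$ and let $g$ map $A$ homeomorphically
onto $2B$. Then
\begin{equation}\label{EQ:Brouwer}
 h(A)\supseteq B\qquad\text{whenever $d_A(g,h)$ is sufficiently small.}
\end{equation}
Indeed, for such $h$ we have $h(A)\subseteq R$, and $|h-g|$ is smaller
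than the radius of $B$ on $A$. For $y\in B$ the map
$z\mapsto y+z-h((g|_A)^{-1}(z))$ therefore sends $2B$ into itself, and
its fixed point gives a preimage of $y$.

\begin{lemma}\label{L:covering}
A typical $f\in\CT(X)$ has the following property: if $U\subseteq X$ is
nonempty and open and $K\subseteq R$ is compact, then
$f^n(U)\supseteq K$ for all large $n$.
\end{lemma}

\begin{proof}
It suffices to consider countably many pairs $U,K$. So we fix one pair
and show that the conclusion holds on a dense open subset of $\CT(X)$.
Let $f\in\CT(X)$ and $\delta>0$, and let $\sigma$ be a $\delta$-scale
for $f$.

Choose closed Euclidean balls $B_1,\dots,B_s$ such that $B_1\subseteq U$,
each $2B_i$ lies in $R$ and has $d$-diameter less than $\sigma$, and
$\bigcup_iB_i$ is $\sigma$-dense and contains $K$. Write $i\to j$ if
$\dist(f(B_i),B_j)<3\delta$. By Lemma~\ref{L:chains}, for all large $n$
this directed graph has walks of length $n$ from $1$ to every $j$.

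For the edges $i\to j$ choose distinct points $a_{ij}\in\interior B_i$.
Note that $2B_j\subseteq B(f(a_{ij}),5\delta)$. By flexibility there is
$f_1$ with $d(f,f_1)<\delta$ which equals $f(a_{ij})$ near each
$a_{ij}$. Let $t>0$ be smaller than the radii of all the $B_j$, and so
small that the closed Euclidean balls of radius $3t$ about the points
$a_{ij}$ are disjoint, each of them lies in the corresponding $B_i$,
and $f_1$ is constant on each of them. Outside these balls put $g=f_1$.
On the ball about $a_{ij}$ define $g$ as follows. The inner ball
$A_{ij}$ of radius $t$ is mapped onto $2B_j$ by a similarity. As
$|x-a_{ij}|$ grows from $t$ to $2t$ along a ray, $g(x)$ returns
linearly from the boundary of $2B_j$ to its center. As $|x-a_{ij}|$
grows from $2t$ to $3t$, $g(x)$ runs along a fixed geodesic from that
center to $f(a_{ij})$. Then $g$ is continuous and $d(f,g)<6\delta$.

Put $N=\bigcup A_{ij}$. Its complement is $\sigma$-dense. The map $g$
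escapes from $N$, since the images of a Euclidean ball staying in $N$
forever would be balls whose radii at least double at each step. By
Corollary~\ref{C:frozen}(b) there are maps $h\in\CT(X)$ with
$d(f,h)<16\delta$ and with $d_N(g,h)$ arbitrarily small. By
\eqref{EQ:Brouwer}, there is thus a nonempty open set of maps
$h\in\CT(X)$, within $16\delta$ of $f$, such that $h(B_i)\supseteq B_j$
whenever $i\to j$. For these maps $h^n(U)\supseteq K$ for all
large~$n$.
\end{proof}

\begin{proposition}\label{P:positive}
If the maps having no orbit contained in $S$ are dense in $C(X)$, then
$\LEO(X)$ is residual in $\CT(X)$.
\end{proposition}

\begin{proof}
Let $g$ have no orbit in $S$. By compactness there is $k\ge1$ with
$\bigcap_{i=0}^kg^{-i}(S)=\emptyset$, and then there is $\theta>0$ such
that $S$ contains no $\theta$-chain of length $k$ for $g$. Hence no map
$h$ with $d_S(g,h)<\theta$ has an orbit in $S$. Since $S$ is nowhere
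dense, the hypothesis and Corollary~\ref{C:frozen}(b) with $N=S$ show
that the chain transitive maps with no orbit in $S$ form a dense open
subset of $\CT(X)$.

Let $f$ belong to this set and have the property from
Lemma~\ref{L:covering}. We show that $f$ is exact. By compactness there
are $k$ and a compact set $K\subseteq R$ such that
$X=\bigcup_{i=0}^kf^{-i}(K)$. Applying the surjection $f^k$ we get
$X=\bigcup_{i=0}^kf^i(K)$. If $U$ is nonempty and open and $n$ is
large, then $K\subseteq f^{n-i}(U)$ for $i=0,\dots,k$. Thus $f^n(U)=X$.
\end{proof}

\subsection{A criterion for the failure of exactness}\label{SS:negative}

\begin{definition}
A set $Z\subseteq X$ is \emph{unstable} if for every $\eps>0$ there is
$r\in C(X)$ with $d(r,\id)<\eps$ such that no point of $Z$ is an
interior point of a union of $r(X)$ with finitely many arcs.
\end{definition}

Near an orbit segment in an unstable set we can place small balls each
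of which, after a perturbation, is entered only from the preceding one.

\begin{lemma}\label{L:hiding}
Let $Z$ be unstable, let $f\in\CT(X)$, and let $z_0,\dots,z_n\in Z$
satisfy $f(z_{i-1})=z_i$ for $1\le i\le n$. If $F$ is closed and
$z_0\notin F$, then $f$ is a limit of maps $h\in\CT(X)$ with
$h^n(F)\ne X$.
\end{lemma}

\begin{proof}
Let $\delta>0$ and let $\sigma$ be a $\delta$-scale for $f$. Take $r$
from the definition of an unstable set with $\eps=\sigma$, and put
$g=r\circ f$. Let $Y$ be the union of $r(X)$ and of geodesics from
$z_i$ to $r(z_i)$, one for each $i=0,\dots,n$. It is closed and
$\sigma$-dense. Moreover,
\begin{equation}\label{EQ:pathsInY}
 \text{any } a,b\in Y \text{ are joined by a path in }
 Y\cap\cB\big(a,\,d(a,b)+4\sigma\big).
\end{equation}
Indeed, each $a\in Y$ is joined within $Y\cap B(a,\sigma)$ to a point
$r(a')$ with $d(a,a')<\sigma$, and we connect $r(a')$ to $r(b')$ by the
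$r$-image of a geodesic from $a'$ to $b'$.

Put $p_0=z_0$. For $i=1,\dots,n$ in turn, choose a point
$$
 p_i\in B(z_i,\sigma)\setminus(Y\cup\gamma_1\cup\dots\cup\gamma_{i-1})
$$
and a shortest geodesic $\gamma_i$ from $p_i$ to $Y$, in such a way that
$\dist(p_i,Y)<\dist(p_{i-1},Y)$ for $i\ge2$. This is possible because
$z_i\in Y\cap Z$. We have $p_i\notin\gamma_j$ for $j<i$ by the choice
of $p_i$, and for $j>i\ge1$ because all points of $\gamma_j$ are closer
to $Y$ than $p_i$ is. Fix $t\in(0,\sigma/2)$ so small that $B(p_0,t)$
misses $F$, the balls $D_i=\cB(p_i,2t)$, $1\le i\le n$, are pairwise
disjoint, and $D_i$ misses $Y$ and all $\gamma_j$ with $j\ne i$.

To each $y\in X$ we assign a \emph{type} in $\{0,\dots,n\}$ and a path
$\omega_y$ from $y$ to $Y$. Follow a fixed geodesic from $y$ to $r(y)$
up to its first point in $Y\cup D_1\cup\dots\cup D_n$. If this point
lies in $Y$, we stop and give $y$ type $0$. If it lies in $D_i$, we
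continue along a geodesic to $p_i$ and then along $\gamma_i$, and we
give $y$ type $i$. The path $\omega_y$ has length less than $3\sigma$,
and it meets $D_i$ only if $y$ has type $i$. Points of $Y$ have type
$0$, the point $p_i$ has type $i$, and every point of type $i\ge1$ lies
in $B(z_i,3\sigma)$.

Let $d(f(x),y)<4\delta$. We admit a link from $x$ to $y$ in two cases:
\begin{itemize}
\item $y$ has type $0$, and then $W=X$;
\item $y$ has type $i\ge1$ and $x=p_{i-1}$, and then $W=B(p_{i-1},t)$.
\end{itemize}
In both cases the path runs from $g(x)$ to the terminal point of
$\omega_y$ as in \eqref{EQ:pathsInY}, and then backwards along
$\omega_y$. That terminal point is within $8\delta$ of $g(x)$, so the
path stays in $\cB(g(x),12\delta)$.

By Lemma~\ref{L:chains}, links lead from any point to any point of type
$0$, in particular to $p_0$. If $y$ has type $i\ge1$, then
$$
 d(f(p_{i-1}),y)\le d(f(p_{i-1}),f(z_{i-1}))+d(z_i,y)<\delta+3\sigma\le4\delta,
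$$
so a link leads from $p_{i-1}$ to $y$. By induction on the type, the
family is transitive with $E=X$.

Let $h\in\CT(X)$ be given by Proposition~\ref{P:closing} with
$D=25\delta$ and $\theta=t$. Then $d(f,h)<27\delta$. Suppose that
$h(z)\in B(p_i,t)$ for some $i\ge1$. Alternative (i) of the proposition
is impossible, since $g(z)\in Y$ and $Y$ misses $D_i$. So (ii) holds
for a link whose path meets $D_i$. This link leads to a point of type
$i$, and hence $z\in B(p_{i-1},t)$. It follows that
$h^{-n}(p_n)\subseteq B(p_0,t)$, so $p_n\notin h^n(F)$.
\end{proof}

\begin{proposition}\label{P:negative}
Let $Z$ be unstable and let $\OO$ be an open subset of $\CT(X)$. If
every $f\in\OO$ has arbitrarily long orbit segments in $Z$, then
$\LEO(X)\cap\OO$ is meager.
\end{proposition}

\begin{proof}
Fix disjoint closed sets $F_1,F_2$ with nonempty interiors. Each exact
map belongs to one of the closed sets
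$$
 \mathcal F_n=\{f\in\CT(X):\ f^n(F_1)=f^n(F_2)=X\},\qquad n\in\NN.
$$
A map $f\in\OO$ has an orbit segment $z_0,\dots,z_n$ in $Z$, and $z_0$
lies outside $F_1$ or outside $F_2$. By Lemma~\ref{L:hiding}, $f$ is
not an interior point of $\mathcal F_n$. So $\mathcal F_n\cap\OO$ is
nowhere dense.
\end{proof}

\section{Proof of Main Theorem}\label{S:proof}

All spaces in this section are flexible by Lemma~\ref{L:flexible}.

\subsection{Peano curves}\label{SS:proofCurves}

Let $X$ be a Peano curve, $R=R(X)$ and $S=X\setminus R$. Let $Z$ be the
union of all non-degenerate subcontinua of $S$. By \eqref{EQ:nerve} and
\eqref{EQ:nerveEstimate}, the identity is a limit of maps into finite
unions of arcs. So $Z$ is unstable by Lemma~\ref{L:arcs}.

\begin{lemma}\label{L:almostFree}
If $X$ is almost free and is not a circle, then $\LEO(X)$ is residual
in $\CT(X)$.
\end{lemma}

\begin{proof}
Every nonempty open set contains an almost free arc, so $R$ is dense.
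It is a separable one-dimensional manifold. It has no compact
component, since such a component would be a circle equal to $X$. Hence
$R$ is homeomorphic to an open subset of $\RR$. By
Proposition~\ref{P:positive} it remains to approximate a given
$f\in C(X)$ by a map with no orbit in $S$.

Given $\eps>0$, choose the sets $O_i$, the points $y_i$ and the arcs
$\alpha_{ij}$ as in \eqref{EQ:nerveEstimate}, with all $y_i$ in $R$ and
all $\alpha_{ij}$ almost free. The set $T=S\cap\bigcup\alpha_{ij}$ is a
finite union of compact totally disconnected sets, so $\dim T\le0$.
Write $T$ as a disjoint union of compact sets $T_i\subseteq O_i$. The
open sets $O_i\setminus\bigcup_{k\neq i}T_k$ still cover $X$. Take the
partition of unity $(u_i)$ subordinate to this cover and define $g$ by
\eqref{EQ:nerve}. Then $d(f,g)<6\eps$ and $g(X)\cap S\subseteq T$.
Since $u_i=1$ on $T_i$, we also have $g(T)\subseteq R$. So $g$ has no
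orbit in $S$.
\end{proof}

\begin{lemma}\label{L:notAlmostFree}
If $X$ is not almost free, then $\LEO(X)$ is meager in some nonempty
open subset of $\CT(X)$.
\end{lemma}

\begin{proof}
We shall find a closed set $N$, a map $g$ escaping from $N$, a number
$\theta>0$ and a nonempty family $\CC$ of non-degenerate subcontinua of
$S$ such that
\begin{equation}\label{EQ:family}
 \text{if } d_N(g,h)<\theta \text{ and } C\in\CC,
 \text{ then } h(C) \text{ contains a member of } \CC.
\end{equation}
This suffices. The open set $\OO=\{h\in\CT(X):d_N(g,h)<\theta\}$ is
nonempty by Corollary~\ref{C:frozen}(a). For $h\in\OO$ and $n\in\NN$
there are $C_0,\dots,C_n\in\CC$ with $h(C_{i-1})\supseteq C_i$. Taking
successive preimages of a point of $C_n$ we get an orbit segment
$z_0,\dots,z_n$ with $z_i\in C_i\subseteq Z$. So
Proposition~\ref{P:negative} applies.

Assume first that $S$ is nowhere dense. Take $O,V_0,V_1,\eta$ from
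Lemma~\ref{L:bottleneck} and a path $\gamma:[0,1]\to O$ with
$\gamma(0)\in V_0$ and $\gamma(1)\in V_1$. Let $\CC$ consist of all
subcontinua of $S$ of diameter at least $\eta$; the path $\gamma$
contains one. Let $(u_i)$ be a partition of unity as in
Section~\ref{SS:curves}, for a cover by sets of diameter less than
$\eta$. Put $\psi=2\max_iu_i-1$, which maps $X$ into $[0,1]$. The set
$\{\psi>0\}$ is the disjoint union of the open sets $\{u_i>1/2\}$, and
$\{\psi<1\}$ is the disjoint union of the open sets $\{u_iu_j>0\}$,
$i<j$. All these sets have diameter less than $\eta$. Hence $\psi$
takes both values $0$ and $1$ on every $C\in\CC$. Put $N=S$ and
$g=\gamma\circ\psi$. For a sufficiently small $\theta$, if
$d_N(g,h)<\theta$ and $C\in\CC$, then the continuum $h(C)$ lies in $O$
and meets $V_0$ and $V_1$. This gives \eqref{EQ:family}.

Assume now that $S$ has nonempty interior. Take an arc
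$\gamma:[0,1]\to\interior S$ and, by Tietze's theorem, a map
$\psi:X\to[0,1]$ with $\psi\circ\gamma=\id$. Only countably many fibers
of $\psi$ have interior points, so there is $c\in(1/3,2/3)$ with
$\psi^{-1}(c)$ nowhere dense. Put $I=[c-1/9,c+1/9]$ and choose a
continuous $\varphi:[0,1]\to[0,1]$ with $\varphi(t)=c+3(t-c)$ on $I$.
Let $N=\psi^{-1}(I)$ and $g=\gamma\circ\varphi\circ\psi$. Since
$\psi\circ g=\varphi\circ\psi$, only points of $\psi^{-1}(c)$ have
their orbits in $N$. So $g$ escapes from $N$. Let $\CC$ consist of the
continua $C\subseteq S$ with $\psi(C)=I$; it contains $\gamma(I)$. For
a sufficiently small $\theta$, if $d_N(g,h)<\theta$ and $C\in\CC$, then
$h(C)\subseteq S$ and $\psi(h(C))\supseteq I$. By the cut wire theorem,
some component of $h(C)\cap N$ is mapped by $\psi$ onto $I$. This gives
\eqref{EQ:family} again.
\end{proof}

\begin{lemma}\label{L:freeArc}
If $X$ contains a free arc, then $\LEO(X)$ is residual in some nonempty
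open subset of $\CT(X)$.
\end{lemma}

\begin{proof}
Identify an open subset of $X$ with $\RR$ and put $J=[0,7]$,
$J_1=[1,2]$, $J_2=[5,6]$. Let $g\in C(X)$ equal $7/2$ outside $(0,7)$,
map each of $J_1,J_2$ affinely onto $[-1,8]$, and be affine on the
three remaining intervals. It escapes from the closed set
$N=(X\setminus(0,7))\cup J_1\cup J_2$, because it is expanding on
$J_1\cup J_2$ and $7/2\notin N$. By Corollary~\ref{C:frozen}(a), there
is a nonempty open set of maps $h\in\CT(X)$ satisfying
$$
 h(X\setminus J)\subseteq J,\qquad h(J_1)\supseteq J,\qquad h(J_2)\supseteq J.
$$
Such a map is surjective, so $h(J)=X$. By Theorem~\ref{T:mixing} it is
enough to show that it is exact whenever it is mixing.

Let $U$ be a nonempty connected open set. For some $n$ the connected
set $h^n(U)$ meets both $(0,1)$ and $(2,5)$. Any two points $a\in J_1$
and $b\in J_2$ together separate these intervals in $X$. So $h^n(U)$
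contains $J_1$ or $J_2$, and $h^{n+2}(U)=X$.
\end{proof}

\subsection{Polyhedra}\label{SS:proofPolyhedra}

Let $X$ be a compact connected polyhedron of dimension $m\ge1$ with a
fixed triangulation. Let $S$ be its $(m-1)$-skeleton and let
$R=X\setminus S$ be the union of its open $m$-simplices. The set $R$ is
homeomorphic to an open subset of $\RR^m$, and it is dense if and only
if $X$ is pure.

\begin{lemma}\label{L:pure}
If $X$ is pure, then $\LEO(X)$ is residual in $\CT(X)$.
\end{lemma}

\begin{proof}
We verify the hypothesis of Proposition~\ref{P:positive}. Let
$f\in C(X)$ and let $L$ be a subdivision whose simplices have diameter
less than $\sigma$. We first construct $p\in C(X)$ such that
\begin{equation}\label{EQ:push}
 d(p,\id)<2\sigma\qquad\text{and}\qquad
 p(L^j)\subseteq L^{j-1}\cup R\quad\text{for } 0\le j\le m.
\end{equation}

Form a complex $\widehat X$ by attaching to each simplex $\tau$ of $L$
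a cone $v_\tau*\tau$ with a new vertex $v_\tau$. By purity, $\tau$ is a
face of an $m$-simplex of $L$. Choose one such simplex and an interior
point $b_\tau$ of it. Let $\pi:\widehat X\to X$ be the identity on $X$,
send $v_\tau$ to $b_\tau$, and be affine on each cone. Then
$\pi(\widehat X\setminus X)\subseteq R$. Put
$$
 E_\tau=(v_\tau*\partial\tau)\cup\bigcup_{\rho\subsetneq\tau}(v_\rho*\rho),
$$
where $\rho$ runs over the proper faces of $\tau$. For a vertex $\tau$
this means $E_\tau=\{v_\tau\}$. Retracting each $v_\rho*\rho$ to its
base deforms $E_\tau$ onto the cone $v_\tau*\partial\tau$, so $E_\tau$
is contractible. Also $E_\rho\subseteq E_\tau$ when $\rho$ is a face of
$\tau$. By induction over the skeleta there is therefore a continuous
map $\hat p:X\to\widehat X$ with $\hat p(\tau)\subseteq E_\tau$ for all
$\tau$. The set $\pi(E_\tau)$ is contained in $\partial\tau\cup R$ and
in the union of the simplices meeting $\tau$. So $p=\pi\circ\hat p$
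satisfies \eqref{EQ:push}.

Put $g=p\circ f_L$, with $f_L$ from \eqref{EQ:simplicial}. Then
$d(f,g)<3\sigma$ and $g(L^j)\cap S\subseteq L^{j-1}$ for all $j\ge0$.
Since $S\subseteq L^{m-1}$ and $L^{-1}=\emptyset$, no orbit of $g$ is
contained in $S$.
\end{proof}

\begin{lemma}\label{L:climbing}
Let $m\ge2$ and $n\in\NN$. Every $f\in\CT(X)$ with $f(\overline R)=X$
is a limit of maps $h\in\CT(X)$ with $h^n(S)\ne X$.
\end{lemma}

\begin{proof}
Let $\delta>0$, let $\sigma$ be a $\delta$-scale for $f$, and let $L$
be a subdivision whose simplices have diameter less than $\sigma$. The
set $Y=L^{m-1}$ is $\sigma$-dense and contains $S$. Define
$\lambda:X\to[0,1]$ to be $0$ on $Y$, to be $1$ at the barycenter of
each $m$-simplex of $L$, and to be affine on the segments from the
barycenter to the boundary. Stretching along these segments gives
$c\in C(X)$ which fixes $Y$ pointwise, maps each $m$-simplex into
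itself and maps $\{\lambda\le1/2\}$ into $Y$. For $g=f_L\circ c$ we
have
$$
 d(f,g)<2\delta\qquad\text{and}\qquad g(\{\lambda\le1/2\})\subseteq Y.
$$

Put $\kappa=1/(12n)$. Let $d(f(x),y)<3\delta$. We admit a link from $x$
to $y$ in two cases:
\begin{itemize}
\item $\lambda(x)\ge1/2$, and then the path is a geodesic and
 $W=\{\lambda>1/4\}$;
\item $\lambda(x)<1/2$ and $\lambda(y)\le\lambda(x)+\kappa$, and then
 the path lies in $\{\lambda\le\lambda(y)\}$ and
 $W=\{\lambda>\lambda(x)-\kappa\}$.
\end{itemize}
All paths can be chosen with diameter less than $7\delta$. To see this
in the second case, let $P$ be the union of the simplices of $L$
meeting a geodesic from $g(x)$ to $y$. It is a connected subcomplex of
diameter less than $7\delta$. Its $(m-1)$-skeleton $P\cap Y$ contains
$g(x)$, and is connected because $m\ge2$. We go within $P\cap Y$ and
then, if $y\notin Y$, along a radial segment to $y$.

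By Lemma~\ref{L:chains}, links lead from any point to any point of $Y$.
Let $y\in X$ be arbitrary. Since $f(\overline R)=X$, there are
$y_0,\dots,y_{6n}\in\overline R$ with $f(y_k)=y_{k+1}$ for $k<6n$ and
$f(y_{6n})=y$. In an $m$-simplex of $L$ containing $y_k$ choose $x_k$
with $\lambda(x_k)=k\kappa$. Then $x_0\in Y$, $\lambda(x_{6n})=1/2$,
and links lead successively through $x_0,\dots,x_{6n},y$. So the family
is transitive.

Choose $\theta\in(0,\delta]$ such that $d(a,b)<\theta$ implies
$|\lambda(a)-\lambda(b)|<\kappa$, and let $h\in\CT(X)$ be given by
Proposition~\ref{P:closing}. Then $d(f,h)<10\delta$. We claim that
$$
 \lambda(h(z))<\lambda(z)+3\kappa\qquad\text{whenever } \lambda(z)\le1/4.
$$
In alternative (i) of the proposition this holds because $g(z)\in Y$.
In alternative (ii) the link, say from $x$ to $y$, is of the second
kind, and so
$\lambda(h(z))<\lambda(y)+\kappa\le\lambda(x)+2\kappa<\lambda(z)+3\kappa$.
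By induction, $\lambda\le3n\kappa=1/4$ on $h^n(Y)$. Hence $h^n(S)\ne X$.
\end{proof}

\begin{lemma}\label{L:notPure}
If $X$ is not pure, then $\LEO(X)$ is meager in some nonempty open
subset of $\CT(X)$.
\end{lemma}

\begin{proof}
Here $m\ge2$ and $S$ has nonempty interior. Choose a closed Euclidean
ball $A$ such that, with $B=2A$, we have $2B\subseteq R$. Fix
$b\in\interior B\setminus A$. Let $g:X\to2B$ be continuous, equal to
$b$ outside $\interior B$, and equal on $A$ to the dilation of ratio
$4$ about the center of $A$. Then $g$ escapes from
$N=A\cup(X\setminus\interior B)$, since only the center has its orbit
in $N$. By Corollary~\ref{C:frozen}(a) and \eqref{EQ:Brouwer}, whose
proof does not use the density of $R$, there is a nonempty open set
$\OO\subseteq\CT(X)$ of maps $f$ with $f(A)\supseteq B$ and
$f(X\setminus B)\subseteq B$. These maps are surjective, so they
satisfy $f(B)=X$.

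By Lemma~\ref{L:climbing}, the closed sets $\{f\in\CT(X):f^n(S)=X\}$,
$n\in\NN$, have no interior points in $\OO$. Their union contains
$\LEO(X)$.
\end{proof}

\subsection{Conclusion}

It remains to put the preceding lemmas together.

\begin{theoremMain}
\theoremMainText
\end{theoremMain}

\begin{proof}
Recall that $\CT(X)$ is a nonempty complete metric space. Part (b)
follows from Lemmas~\ref{L:pure} and~\ref{L:notPure}.

The first equivalence in (a) follows from Lemmas~\ref{L:almostFree}
and~\ref{L:notAlmostFree}, the circle being covered by (b). If $X$
contains a free arc, then $\LEO(X)$ is not meager by
Lemma~\ref{L:freeArc}. If it contains none, then the unstable set $Z$
from Section~\ref{SS:proofCurves} is all of $X$, and
Proposition~\ref{P:negative} applies with $\OO=\CT(X)$.

In (c), $X$ is locally contractible, and it is homeomorphic to
$X\times[0,1]^{\NN}$ by the stability theorem of Anderson and Schori
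\cite{AS}. Replacing all but finitely many coordinates of the second
factor by $0$, we approximate the identity by maps with nowhere dense
images. Arcs in $X$ are nowhere dense too. So $X$ itself is unstable,
and Proposition~\ref{P:negative} again applies with $\OO=\CT(X)$.
\end{proof}

\begin{corollary}\label{C:dendrites}
Exactness is typical on every non-degenerate completely regular
continuum. It is typical on a non-degenerate dendrite if and only if
the dendrite is completely regular.
\end{corollary}

\begin{proof}
Completely regular continua are Peano curves \cite[\S51.IV]{Kur}. An
arc has nonempty interior if and only if it meets $R(X)$. So in a
completely regular continuum every arc is almost free, and the
continuum is almost free. Conversely, in an almost free dendrite every
arc is almost free, being the only arc between its end points. Every
non-degenerate subcontinuum of a dendrite contains an arc, and hence it
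has nonempty interior.
\end{proof}

\begin{remark}
Outside the class of dendrites, complete regularity is not necessary.
Let $X$ be the union of $[0,1]\times\{0\}$ and of the upper semicircles
over all intervals $[k2^{-n},(k+1)2^{-n}]$, where $n\ge0$ and
$0\le k<2^n$. The base segment is nowhere dense, so $X$ is not
completely regular. But two points $a<b$ of the base are joined by the
closure of the union of the semicircles over the maximal dyadic
subintervals of $[a,b]$. This is an almost free arc of diameter $b-a$.
It follows that nearby points of $X$ are joined by small almost free
arcs. Hence $X$ is almost free and exactness is typical on $X$.
\end{remark}

\end{document}
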